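# Rank-metric covering codes of bounded density

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many balls of rank radius $\rho$ are needed to cover the $m\times n$ matrices over $\mathbb F_q$? We show that $(1+o(1))\,q^{(m-\rho)(n-\rho)}$ balls suffice, for every field, every shape, and all radii except polylogarithmically many at the top of the range. This is within a factor $3.47$ of the sphere-covering bound, and it is asymptotically exact as $q\to\infty$. For square matrices and linear radius, the previous gap was a factor of order $n^2\log q$. The codes are explicit, and a covering codeword can be found in polynomial time. We also show that bounded density fails at the largest radii. As a by-product, we improve the asymptotic upper bound for covering arrays by a power of the alphabet size.

## 1. Introduction

For $0<\rho<n\le m$, let $K_q(m,n,\rho)$ be the least size of a set $C\subseteq\mathbb F_q^{m\times n}$ such that every matrix $X$ satisfies $\operatorname{rk}(X-c)\le\rho$ for some $c\in C$. Determining this number is the sphere-covering problem for the rank metric, studied by Gadouleau and Yan [GY08]. Put

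$$a=m-\rho,\qquad b=n-\rho,\qquad \gamma_q=\prod_{i\ge1}(1-q^{-i}).$$

We have $1/\gamma_q<3.47$ and $\gamma_q\ge1-q^{-1}-q^{-2}$. If $V$ is the volume of a ball, the *density* of a covering $C$ is $|C|V/q^{mn}$.

### Previous results

Gadouleau and Yan [GY08] showed that $q^{mn-ab}\le V<\gamma_q^{-1}q^{mn-ab}$. Their sphere-covering and greedy bounds give

$$\gamma_q\,q^{ab}<K_q(m,n,\rho)\le(1+\ln V)\,q^{ab}.\tag{1}$$

Here $\ln V$ has order $\rho m\log q$. Thus (1) determines the asymptotic rate but not the order of magnitude.

Using maximum rank distance codes, they also proved $K_q(m,n,\rho)\le q^{\max(a,n)b}$. This settles the order of magnitude when $m\ge n+\rho$. For $m=n$ and $\rho=\lfloor\delta n\rfloor$ with $0<\delta<1$, however, their explicit constructions lose a factor $q^{\Theta(n^2)}$.

Their sequel [GY09] gives numerical refinements and the bound $K_q(m,n,\rho)\le\sum_{i\le b}\binom ni(q^a-1)^i$. Nontrivial perfect codes do not exist [Ch96]. Later work has concentrated on linear codes [BR17, BBB23, BBM23, MNV26], and includes linear coverings of size $q^{ab}$ for special shapes. To my knowledge, the order of the general upper bound in (1) has not been improved.

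### New results

**Theorem 1.** Let $q$ be any prime power, $0<\rho<n\le m$, $0<\varepsilon\le\frac12$, and $L=\lceil\log_2(n/\varepsilon)\rceil$. If

$$m-\rho\ \ge\ 36L^2\log_2(L/\varepsilon),$$

then

$$\gamma_q\,q^{(m-\rho)(n-\rho)}<K_q(m,n,\rho)\le(1+\varepsilon)\,q^{(m-\rho)(n-\rho)}.$$

The code giving the upper bound is explicit. Given representations of the extensions of $\mathbb F_q$ of degree at most $m$, a codeword within distance $\rho$ of any given matrix can be found with $m^{O(1)}$ field operations.

So $K_q(m,n,\rho)$ is determined up to an absolute constant, with at most $O(\log^2n\,\log\log n)$ exceptional radii. The density is at most $(1+\varepsilon)/\gamma_q$.

Over large fields the codes are asymptotically perfect, even for small matrices.

**Theorem 2.** Fix $0<\rho<n\le m$ with $\rho<2^{m-\rho-1}$. As $q\to\infty$,

$$K_q(m,n,\rho)=\bigl(1+O(1/q)\bigr)\,q^{(m-\rho)(n-\rho)}.$$

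The next theorem describes the limits of Theorem 1.

**Theorem 3.** For all $q$ and $0<\rho<n\le m$:

1. $K_q(m,n,n-1)\ge q^{m-n+1}$.
2. $\lfloor n/2\rfloor+2\le K_q(m,n,\rho)\le 3nb\,q^{ab}$.

By part 1, the leading constant $1$ in the upper bound of Theorem 1 is optimal when $\rho=n-1$, for every $q$. By part 2, the density is unbounded whenever $q^{ab}=o(n)$. Hence, for fixed $q$, any hypothesis on $m-\rho$ alone must require it to be at least logarithmic in $n$. Part 2 also gives $K_q(m,n,\rho)=\Theta(n)$ for fixed $q,a,b$. The case $a=b=1$ is related to domination in total graphs of matrix rings; see [Dom26].

Our main construction has a consequence outside the rank metric. Let $\mathrm{CAN}(t,k,v)$ be the least number of rows in an array with $k\ge t$ columns and $v$ symbols in which any $t$ columns display all $v^t$ tuples. For fixed $t$, the quantity $\limsup_{k\to\infty}\mathrm{CAN}(t,k,v)/\log_2k$ equals $v/2$ when $t=2$ [GKV93]. For $t\ge3$, the best bounds I know are $\Omega(v^{t-1})$ and $O(v^t/\log v)$; see Das and Mészáros [DM17].

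**Corollary 4.** For each fixed $t\ge2$ there are $c,\delta>0$ such that:

1. $\mathrm{CAN}(t,k,v)=(1+o(1))v^t$ as $v\to\infty$, uniformly for $t\le k\le\exp(v^{c/\ln\ln v})$.
2. $\mathrm{CAN}(t,k,v)=O_t(v^{t+\delta}+v^{t-\delta}\log k)$ for all $k$ and $v$.

### Method

We study families of linear maps that realize every linear map on every $t$-dimensional subspace. Section 3 reduces covering to the construction of such families with $t=O(\log n)$. It covers almost all matrices first and then treats the remainder with a second code, as Krivelevich, Sudakov and Vu do in the Hamming metric [KSV03].

Section 4 constructs nearly optimal families. We view a vector as a polynomial and evaluate it at a point determined by the *target value*. If the evaluation vanishes, part of the target can be recovered linearly from the polynomial and need not be stored. This saving pays for the failure. Related ideas appear in [GKV93] and in the encoding proof of the Schwartz–Zippel lemma [AT25].

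## 2. Interpolating families

In Sections 2 and 4, the letters $n,a,t$ denote arbitrary integers with $1\le t\le n$ and $a\ge0$.

Call a family $\mathcal F$ of linear maps $\mathbb F_q^n\to\mathbb F_q^a$ **$t$-interpolating** if, for every $t$-dimensional subspace $U\le\mathbb F_q^n$, every linear map $U\to\mathbb F_q^a$ is the restriction of a member of $\mathcal F$. Let $N(n,a,t)$ be the least size of such a family. Clearly $N(n,a,t)\ge q^{at}$, and $N(n,a,t)$ is nondecreasing in $n$.

We need three standard constructions. The first is the Delsarte–Gabidulin code [De78, Ga85]. The second uses the rank extractor of Gabizon and Raz [GR08].

**Lemma 5.**

- (a) If $a\ge n$, then $N(n,a,t)=q^{at}$.
- (b) If $q^a\ge nt^2$, then $N(n,a,t)\le nt^2q^{at}$, by an explicit family.
- (c) In all cases, $N(n,a,t)\le3nt\,q^{at}$.

*Proof.* In (a) and (b), identify $\mathbb F_q^a$ with $E=\mathbb F_{q^a}$.

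(a) Embed $\mathbb F_q^n$ in $E$ and take the maps $x\mapsto\sum_{i<t}\alpha_ix^{q^i}$ with $\alpha_i\in E$. A nonzero polynomial of this form has at most $q^{t-1}$ roots. So the $q^{at}$ restrictions to $U$ are distinct, and they exhaust $\operatorname{Hom}(U,E)$.

(b) Regard vectors as polynomials of degree less than $n$. Fix $\Theta\subseteq E$ of size $nt^2$, and take the maps

$$f\mapsto\sum_{i=1}^t\alpha_if(\theta^i),\qquad \alpha_i\in E,\ \theta\in\Theta.$$

Choose a basis $f_1,\dots,f_t$ of $U$ with degrees $n_1<\dots<n_t$. By the rearrangement inequality, the diagonal term is the unique term of highest degree in the expansion of $\det(f_j(x^i))_{i,j}$. This determinant is therefore a nonzero polynomial of degree $\sum_i in_i<nt^2$, so it is nonzero at some $\theta\in\Theta$. For that $\theta$, the $\alpha_i$ can be chosen to give any prescribed values on the basis.

(c) A random linear map $\pi:\mathbb F_q^n\to\mathbb F_q^t$ fails to be injective on $U$ with probability at most $1-\gamma_q\le q^{-1}+q^{-2}<q^{-1/3}$. There are at most $q^{nt}$ subspaces $U$. Hence some list of $3nt$ maps contains, for every $U$, a map injective on $U$. Compose these maps with all linear maps $\mathbb F_q^t\to\mathbb F_q^a$. ∎

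## 3. From interpolation to covering

**Lemma 6.** Let $a=m-\rho$ and $b=n-\rho$. Then

$$K_q(m,n,\rho)\le N(n,a,b).\tag{2}$$

Moreover, for every $1\le t\le b$,

$$K_q(m,n,\rho)\le q^{a(b-t)}N(\rho+t,a,t)+\rho\,q^{b-t}N(n,a-1,b).\tag{3}$$

*Proof.* Write $X=\binom YZ$, where $Y$ has $\rho$ rows and $Z$ has $a$ rows.

Inequality (2) is the principle behind the constructions in [GY08, GY09]. Choose a $b$-dimensional subspace $U\le\ker Y$, and a member $c$ of a $b$-interpolating family that agrees with $Z$ on $U$. Then $X-\binom0c$ vanishes on $U$, so its rank is at most $n-b=\rho$.

For (3), split the columns into the first $\rho+t$ and the last $b-t$:

$$X=\begin{pmatrix}Y_1&Y_2\\ Z_1&Z_2\end{pmatrix}.$$

*Case 1: $\operatorname{rk}Y_1=\rho$.* Then $\ker Y_1$ has dimension $t$. From a fixed $t$-interpolating family choose $c$ agreeing with $Z_1$ on $\ker Y_1$. Then $Z_1-c=PY_1$ for some matrix $P$. With $D=Z_2-PY_2$ we obtain

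$$X-\begin{pmatrix}0&0\\ c&D\end{pmatrix}=\begin{pmatrix}I\\ P\end{pmatrix}Y,$$

which has rank at most $\rho$. The number of pairs $(c,D)$ is the first term of (3).

*Case 2: $\operatorname{rk}Y_1<\rho$.* Some row of $Y_1$ is a linear combination of the other rows. By changing the corresponding row of $Y_2$, we can make the same relation hold in all of $Y$. This amounts to subtracting from $X$ one of at most $\rho q^{b-t}$ fixed matrices $R$.

The first $\rho+1$ rows of $X-R$ now have rank at most $\rho$, so they vanish on a $b$-dimensional subspace $U$. From a fixed $b$-interpolating family choose $c$ agreeing on $U$ with the last $a-1$ rows of $X$. Then $X-R-\binom0c$ vanishes on $U$ and has rank at most $\rho$. The number of pairs $(R,c)$ is at most the second term of (3). ∎

If $q^{a-1}\ge n^3$, then (3) and Lemma 5(b) give

$$\frac{K_q(m,n,\rho)}{q^{ab}}\le\frac{N(\rho+t,a,t)}{q^{at}}+\frac{n^4}{q^t}.\tag{4}$$

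It therefore suffices to construct nearly optimal interpolating families for $t=O(\log n)$.

## 4. Nearly optimal interpolating families

For $t<n$ and $0<a<n$, the rank-metric Singleton bound rules out a $t$-interpolating family of size exactly $q^{at}$. We show that one can come very close to this size even when $a$ is far smaller than $n$.

Let $F$ be a field, and let $\mathcal P$ be the $2^d$-dimensional space of multilinear polynomials in $x_1,\dots,x_d$ over $F$. For $p\in(F\cup\{\infty\})^d$, define a linear functional $\ell_p:\mathcal P\to F$ by treating each variable as follows:

- if $p_j\in F$, substitute $x_j=p_j$;
- if $p_j=\infty$, take the coefficient of $x_j$.

Write $p[j\to s]$ for $p$ with its $j$th entry replaced by $s$. Define a linear map $c_p:\mathcal P\to F^d$ by

$$c_p(f)_j=\begin{cases}p_j\,\ell_p(f)&\text{if }p_j\in F,\\ -\ell_{p[j\to0]}(f)&\text{if }p_j=\infty.\end{cases}$$

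**Lemma 7.** For every nonzero $f\in\mathcal P$ and every $w\in F^d$, there is a $p$ such that

$$\ell_p(f)\ne0\qquad\text{and}\qquad c_p(f)=\ell_p(f)\,w.$$

*Proof.* As $p$ ranges over $\prod_j\{w_j,\infty\}$, the numbers $\ell_p(f)$ are the coefficients of $f$ in the basis $\{\prod_{j\in S}(x_j-w_j):S\subseteq\{1,\dots,d\}\}$. So one of them is nonzero. Choose such a $p$ with as few infinite entries as possible.

If $p_j=w_j$, then $c_p(f)_j=w_j\ell_p(f)$ by definition. If $p_j=\infty$, minimality gives

$$0=\ell_{p[j\to w_j]}(f)=\ell_{p[j\to0]}(f)+w_j\ell_p(f),$$

and again $c_p(f)_j=w_j\ell_p(f)$. ∎

Thus $(|F|+1)^d$ maps send any nonzero vector of a $2^d$-dimensional space to any of $|F|^d$ targets, up to the scalar $\ell_p(f)$. We next apply this to $t$ vectors at once.

**Proposition 8.** Let $r,d\ge1$, $Q=q^r$, $h\ge t$, and $1\le t\le n\le2^d$. Suppose that $Q^{td}\ge nt^2$ and

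$$a=r(h+td)+a',\qquad\text{where } a'=0\text{ or }a'\ge rt.$$

Then

$$N(n,a,t)\le\Bigl[(1+1/Q)^{td}+4nt^2Q^{-(h-t+1)}\Bigr]q^{at}.$$

*Proof.* Let $F=\mathbb F_Q$. Use $n$ distinct monomials to embed $\mathbb F_q^n\subseteq F^n\subseteq\mathcal P$. As an $\mathbb F_q$-space, write

$$\mathbb F_q^a=F^h\oplus(F^d)^t\oplus\mathbb F_q^{a'}.$$

A *target* is a $t$-dimensional subspace $U\le\mathbb F_q^n$ together with an $\mathbb F_q$-linear map

$$\varphi=(\varphi_0,\varphi_1,\dots,\varphi_t,\varphi_*):U\to\mathbb F_q^a.$$

An $\mathbb F_q$-basis of $U$ remains independent over $F$. Hence the $F$-span $\widetilde U$ of $U$ has dimension $t$, and $\varphi_0,\dots,\varphi_t$ extend uniquely to $F$-linear maps on $\widetilde U$. Call the target *regular* if $\varphi_0:\widetilde U\to F^h$ is injective.

**Step 1: a family for the regular targets.** For each nonzero $F$-subspace $S\le F^h$, fix a nonzero vector $e(S)\in S$, say the first vector of its reduced echelon basis. For $1\le i\le t$ put

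$$E_i=\{z\in F^t:\text{the first }i-1\text{ coordinates of }z\text{ are zero}\}.$$

For an injective $F$-linear map $G:F^t\to F^h$, let

$$z_i(G)=G^{-1}\bigl(e(GE_i)\bigr)\in E_i\setminus\{0\},$$

and let $\beta_i(G)$ be the $i$th coordinate of $z_i(G)$.

By Lemma 5(a), there is a $t$-interpolating family $\mathcal G$ of $q^{a't}$ maps from $F^t\cong\mathbb F_q^{rt}$ to $\mathbb F_q^{a'}$. If $a'=0$, let $\mathcal G$ consist of the zero map.

A member of our family is specified by:

- points $p_1,\dots,p_t\in(F\cup\{\infty\})^d$;
- an injective $F$-linear map $G:F^t\to F^h$ with all $\beta_i(G)\ne0$;
- $F$-linear maps $M_i:F^t\to F^d$ with $M_iz_i(G)=0$, for $1\le i\le t$;
- a map $g\in\mathcal G$.

With $\ell=(\ell_{p_1},\dots,\ell_{p_t}):\mathcal P\to F^t$, the member is the restriction to $\mathbb F_q^n$ of

$$\Bigl(G\ell,\ \ \bigl(\beta_i(G)^{-1}c_{p_i}+M_i\ell\bigr)_{i=1}^t,\ \ g\ell\Bigr).\tag{5}$$

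Once $G$ is chosen, there are $Q^{d(t-1)}$ choices for each $M_i$. So the number of members is at most

$$(Q+1)^{td}\cdot Q^{ht}\cdot Q^{td(t-1)}\cdot q^{a't}=(1+1/Q)^{td}q^{at}.$$

**Step 2: every regular target is realized.** Put $\widetilde U_1=\widetilde U$. For $i=1,\dots,t$, suppose that $\widetilde U_i$ has been defined and has dimension $t-i+1$. Let

$$u_i=\varphi_0^{-1}\bigl(e(\varphi_0\widetilde U_i)\bigr)\in\widetilde U_i\setminus\{0\}.$$

Lemma 7, with $f=u_i$ and $w=\varphi_i(u_i)$, gives a point $p_i$ such that

$$\ell_{p_i}(u_i)\ne0,\qquad c_{p_i}(u_i)=\ell_{p_i}(u_i)\,\varphi_i(u_i).\tag{6}$$

Then $\widetilde U_{i+1}=\widetilde U_i\cap\ker\ell_{p_i}$ has dimension $t-i$.

Since $\widetilde U_{t+1}=0$, the map $\ell$ restricts to an isomorphism $\widetilde U\to F^t$, and it carries $\widetilde U_i$ onto $E_i$. Let $\sigma:F^t\to\widetilde U$ be its inverse, and put $G=\varphi_0\sigma$. Then $G$ is injective and $GE_i=\varphi_0\widetilde U_i$. Therefore

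$$z_i(G)=\ell(u_i),\qquad\beta_i(G)=\ell_{p_i}(u_i)\ne0.$$

Put $M_i=(\varphi_i-\beta_i(G)^{-1}c_{p_i})\,\sigma$. By (6), $M_iz_i(G)=0$.

Finally, $\ell(U)$ is a $t$-dimensional $\mathbb F_q$-subspace of $F^t$, so some $g\in\mathcal G$ satisfies $g\ell=\varphi_*$ on $U$. With these choices, (5) agrees with $\varphi$ on $U$.

**Step 3: the other targets.** Put $s=h-t+1$. If a target is not regular, its image lies in

$$S\oplus(F^d)^t\oplus\mathbb F_q^{a'}$$

for some $(t-1)$-dimensional $F$-subspace $S\le F^h$. There are fewer than $4Q^{(t-1)s}$ such subspaces $S$. Each displayed space has $q^aQ^{-s}\ge Q^{td}\ge nt^2$ elements, so Lemma 5(b) applies to it. All these targets are therefore realized by at most

$$4Q^{(t-1)s}\cdot nt^2\,(q^aQ^{-s})^t=4nt^2Q^{-s}q^{at}$$

further maps. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** The lower bound is in (1). For the upper bound, let $y=\log_2(L/\varepsilon)$, and note that $L\ge2$ and $y\ge2$. Choose

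$$t=\min(b,4L),\quad d=\lceil\log_2n\rceil,\quad h=t-1+L,\quad r=\lceil\log_2(16L^2/\varepsilon)\rceil.$$

Then $d\le L$, $r\le4+2y\le4y$, and $Q=q^r\ge16L^2/\varepsilon\ge2^7$. Consequently

$$r(h+td+t)\le4y(4L^2+9L)\le36L^2y\le a.$$

Thus $a'=a-r(h+td)\ge rt$. Also $Q^{td}\ge n^7\ge nt^2$, so Proposition 8 applies. Its two terms satisfy

$$(1+1/Q)^{td}\le e^{\varepsilon/4}\le1+\frac\varepsilon2,\qquad 4nt^2Q^{-L}\le4n^3\Bigl(\frac\varepsilon n\Bigr)^7\le\frac\varepsilon4.$$

Hence

$$N(\rho+t,a,t)\le N(n,a,t)\le(1+3\varepsilon/4)\,q^{at}.$$

If $t=b$, the bound follows from (2). Otherwise $t=4L$. Since $q^{a-1}\ge2^{3L}\ge n^3$, we may use (4). Its last term is at most $n^42^{-4L}\le\varepsilon^4\le\varepsilon/4$, and the bound follows.

The proofs also give the algorithm, since Lemma 5(c) was not used. Lemma 5(b) requires testing at most $n^3$ determinants. Each of the $t$ applications of Lemma 7 inspects $2^d<2n$ coefficients. Every other step is linear algebra of size polynomial in $m$, over an extension of $\mathbb F_q$ of degree at most $m$. ∎

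**Proof of Theorem 2.** The hypothesis gives $a\ge2$ and $\rho+1\le2^{a-1}$. Let $q\ge n^3$. Apply Proposition 8 with $\rho+1$ in place of $n$, and with $r=t=h=1$, $d=a-1$ and $a'=0$. Together with (1) and (4), this gives

$$1-\frac1q-\frac1{q^2}\le\frac{K_q(m,n,\rho)}{q^{ab}}\le\Bigl(1+\frac1q\Bigr)^{a-1}+\frac{4n+n^4}{q}.\qquad∎$$

## 6. The largest radii

**Lemma 9.** Let $A_1,\dots,A_k$ be $n\times n$ matrices over any field, with $n\ge2k$. There is an invertible matrix $Y$ such that every $I-A_iY$ is invertible.

*Proof.* Call $Y$ *admissible* if every $I-A_iY$ is invertible. The zero matrix is admissible. For admissible $Y$, put $B_i=(I-A_iY)^{-1}A_i$. Then $I+B_iY=(I-A_iY)^{-1}$ is invertible.

For a column vector $u$ and a row vector $v$,

$$I-A_i(Y+uv)=(I-A_iY)(I-B_iuv).$$

Suppose $vB_iu=0$ for all $i$. Then $(B_iuv)^2=0$, so $Y+uv$ is admissible, and its associated matrices are

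$$B_i'=B_i+B_iuvB_i.\tag{7}$$

Assume, for a contradiction, that the largest rank of an admissible matrix is $s<n$. Consider triples $(Y,u,v)$ in which $Y$ is admissible of rank $s$, $u$ is outside the column space of $Y$, and $v$ is outside its row space. Choose a triple for which

$$J=\{i:vB_iu=0\}$$

is as large as possible. The matrix $Y+uv$ has rank $s+1$, so it is not admissible. Hence there is an index $j$ with $\eta=vB_ju\ne0$.

Let $W$ be the space of row vectors $w$ with $wB_iu=0$ for all $i$. By the maximality of $s$, the space $W$ lies in the row space of $Y$. Also $\dim W\ge n-k\ge k>|J|$. The affine map

$$w\mapsto\eta\,w(I+B_jY)+vB_jY$$

is injective, so its image on $W$ is not contained in the span of the $|J|$ vectors $vB_iY$, $i\in J$. Thus there are $w\in W$ and a column vector $z$ such that

$$vB_iYz=0\quad(i\in J),\qquad \eta\,w(I+B_jY)z+vB_jYz\ne0.\tag{8}$$

Define the scalar $\lambda$ by

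$$\eta(\lambda+wB_jYz)+vB_jYz=0.$$

By (8), $\lambda\ne wz$. Put $Y'=Y+uw$ and $u'=\lambda u+Yz$.

We check that $(Y',u',v)$ is one of our triples. The matrix $Y'$ is admissible because $w\in W$. Since $w$ is in the row space of $Y$ and $u$ is outside its column space, $\ker Y'=\ker Y$. So $Y'$ has the same rank and row space as $Y$. An equation $Y'x=u$ would force $wx=1$ and $Yx=0$, which is impossible. Hence $u$ is outside the column space of $Y'$, and so is $u'=Y'z+(\lambda-wz)u$.

By (7), applied with $w$ in place of $v$,

$$vB_i'u'=(vB_iu)(\lambda+wB_iYz)+vB_iYz.$$

This vanishes for all $i\in J\cup\{j\}$, contradicting the choice of $J$. ∎

**Proof of Theorem 3.** For part 1, let $|C|<q^{m-n+1}$. Choose the columns of $X$ one at a time, keeping the chosen columns of $X-c$ independent for every $c\in C$. At each step, a codeword forbids at most $q^{n-1}$ of the $q^m$ possible columns. So the process never stops early, and the resulting $X$ has distance $n$ from every codeword.

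The upper bound in part 2 follows from (2) and Lemma 5(c). For the lower bound, suppose that $C$ has $k+1$ words, where $k\le n/2$. Translate $C$ so that it contains $0$, and let $A_1,\dots,A_k$ be the top $n\times n$ blocks of the other words. Take $Y$ from Lemma 9. Then $Y^{-1}$ and all the matrices $Y^{-1}-A_i=(I-A_iY)Y^{-1}$ are invertible. Any matrix with top block $Y^{-1}$ therefore has distance $n>\rho$ from every codeword. ∎

## 7. Covering arrays

**Proof of Corollary 4.** Let $p\ge3$ be prime and let $d$ be large in terms of $t$. Put

$$a=(t+1)d+t-1,\qquad k_0=p^{\lfloor2^d/t\rfloor}.$$

The vectors $(1,x,\dots,x^{t-1})$, for $x\in\mathbb F_{k_0}$, give $k_0$ vectors in $\mathbb F_p^{2^d}$ of which any $t$ are independent. Evaluating the members of a $t$-interpolating family at these vectors gives the rows of a covering array. Proposition 8, with $q=p$, $r=1$, $n=2^d$, $h=t-1+d$ and $a'=0$, yields

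$$\mathrm{CAN}(t,k_0,p^a)\le\bigl[(1+1/p)^{td}+4t^2(2/p)^d\bigr]p^{at}.\tag{9}$$

Deleting columns and merging symbols shows that $\mathrm{CAN}$ is nondecreasing in $k$ and $v$. We may assume that $v$ is large.

For part 1, take $d=\lfloor\ln v/(4(t+1)\ln\ln v)\rfloor$. Then $x=v^{1/a}=(\ln v)^{4+o(1)}$. For all large $x$ there is a prime $p\in[x,x+x^{0.6}]$ [BHP01]. For this prime,

$$v\le p^a\le v(1+x^{-0.4})^a=(1+o(1))v,$$

and the bracket in (9) is $1+o(1)$. Moreover, $\ln k_0\ge\lfloor2^d/t\rfloor\ge v^{c/\ln\ln v}$ with $c=1/(6(t+1))$. The lower bound $v^t$ is trivial.

For part 2, fix a prime $p$ with $(1+1/p)^t\le\sqrt2$, and take the least $d$ with $p^a\ge v$. Then $p^a=O_t(v)$ and $2^{d/2}=\Theta_t(v^\delta)$, where $\delta=1/(2(t+1)\log_2p)$. So (9) gives an array with $k_0$ columns and $O_t(2^{d/2}v^t)$ rows.

A random map $\{1,\dots,k\}\to\{1,\dots,k_0\}$ fails to be injective on a given $t$-set with probability at most $t^2/k_0\le k_0^{-1/2}$. Hence some list of

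$$\lceil2t\log k/\log k_0\rceil=O_t(1+2^{-d}\log k)$$

maps contains, for every $t$-set, a map injective on it. Pull the columns of the array back along each map and stack the results. This gives a covering array with $O_t(v^{t+\delta}+v^{t-\delta}\log k)$ rows. ∎

## 8. What remains open

For fixed $q$ and $\rho\le n-2$, Theorem 1 places $K_q(m,n,\rho)/q^{ab}$ between $\gamma_q$ and $1+o(1)$, but does not determine the constant. The exact location of the transition from bounded to unbounded density is also open. Finally, our codes are nonlinear, and I do not know whether $\mathbb F_q$-linear codes of bounded density exist in the same range.
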